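\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\id}{id}

\title[A short proof of gaps for canonical currents]{A short proof that canonical currents on projective K3 surfaces can have gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filip and Tosatti found projective K3 surfaces with uncountably many canonical currents whose supports are proper subsets, and can even miss the real locus.
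We give a short proof of both results, using a single family of surfaces.
The currents are never constructed or approximated.
Instead, we use that a closed positive current vanishes on an open set whenever a sequence of automorphisms shrinks its class to zero while tending to the identity on that set.
Such sequences come from a recursion on two commutators in a Schottky group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset(\bP^1)^3$ be a smooth complex surface of degree $(2,2,2)$ and Picard number $3$.
It is a K3 surface, and the rays in the boundary $\partial\Amp(X)$ of its ample cone form a circle.
An automorphism of positive entropy fixes two of these rays, and Cantat \cite{Can} showed that they are represented by closed positive eigencurrents.
Filip and Tosatti \cite[Thm.~1]{FT23} extended the construction to the whole circle, attaching a \emph{canonical current} $\eta_f$ to each class $f\in\partial\Amp(X)$.
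If the ray of $f$ is irrational, meaning that it misses $H^2(X,\bQ)$, then $\eta_f$ is the only closed positive current in its class.
This uniqueness is due to Sibony and Verbitsky, see \cite[Thm.~4.3.1]{FT23} and \cite{SSV}.

In \cite{FT24}, Filip and Tosatti discovered that the support of $\eta_f$ can be smaller than $X$.
The purpose of this note is to give a simpler proof of their two theorems.
The first follows from Theorem~\ref{thm:gaps} below.

\begin{theoremintro}[Gaps in the support]\label{intro:gaps}
For some projective K3 surface $X$ of type $(2,2,2)$, there is an uncountable dense $F_\sigma$ set $F$ of irrational rays in $\partial\Amp(X)$ such that none of the canonical currents $\eta_f$, $f\in F$, has full support.
\end{theoremintro}

The second follows from Theorem~\ref{thm:real}, which concerns the same examples.

\begin{theoremintro}[Gaps containing the real locus]\label{intro:real}
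In Theorem~\ref{intro:gaps} one can take $X$ to be defined over $\bR$, with $X(\bR)$ a $2$-sphere, and arrange that $\eta_f$ vanishes near $X(\bR)$ for all $f\in F$.
\end{theoremintro}

\noindent As in \cite{FT24}, the conclusions hold for every surface of Picard number $3$ in a nonempty open set of complex, respectively real, parameters.

We keep two ideas from \cite{FT24}.
One is to work near a singular surface on which the three natural involutions commute, following Moncet \cite[\S5.3]{Mon}.
The other is that iterated commutators of holomorphic maps near the identity converge to the identity.
This goes back to Ghys \cite{Ghy} and was developed by Loray--Rebelo \cite{LR} and Rebelo--Roeder \cite{RR}.

What changes is the passage from automorphisms to currents.
In \cite{FT24}, the current $\eta_f$ is identified with a limit of normalized images of a K\"ahler form by means of the convergence theorem \cite[Thm.~4.2.2]{FT23}.
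Rational rays are then excluded by a separate study of the currents attached to elliptic fibrations.
Here both steps are replaced by one inequality.
If $g_n\to\id$ on an open set containing a compact set $L$, and $\omega$ is a K\"ahler form, then every closed positive current $T$ in the class $f$ satisfies
\[
	\int_L T\wedge\omega\ \le\ 2\,f\cdot g_n^*[\omega]\qquad\text{for large }n.
\]
So it is enough to make the intersection numbers on the right tend to zero.
This is a matter of linear algebra, and it forces the ray of $f$ to be irrational.
No result about canonical currents enters the argument; their existence and uniqueness serve only to phrase the two theorems.

The construction of the $g_n$ is also shorter.
A recursion on two words in which no letter ever cancels takes the place of the derived series of a free group of rank five and the count of its branches.
One example and one ball take the place of two examples, an analysis at a fixed point, and a cover by charts.
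The commutator estimate is proved in full.

The inequality above is a variant of the familiar reason why eigencurrents vanish on the Fatou set, and moving a class by automorphisms is also the method behind the uniqueness theorem of Sibony and Verbitsky.
Commutator recursions without cancellation were used, for another purpose, by Elkasapy and Thom \cite{ET}.

For the eigencurrents of a single automorphism, gaps were first found by McMullen \cite{McM} on nonprojective K3 surfaces.
Cao \cite{Cao} recently obtained projective examples by KAM theory.
His surfaces lie in $(\bP^1)^4$ and have Picard number at least $4$, and his result is of a different kind from the two theorems above.

\section{Gaps from shrinking classes}

\subsubsection*{Outline}
In \S\ref{ssec:comm} we produce uncountably many infinite words with initial segments that tend to the identity on a ball.
In \S\ref{ssec:surf} we attach to each infinite word a boundary class that is shrunk by the inverses of its initial segments, and we prove the vanishing criterion.
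These are combined in \S\ref{ssec:example}, and the real locus is treated in \S\ref{ssec:real}.

\subsection{Commutators close to the identity}\label{ssec:comm}

\subsubsection{Small maps}
Let $B(r)\subset\bC^3$ be the open Euclidean ball of radius $r$ about the origin, and write $[g,h]=ghg^{-1}h^{-1}$.
Call a birational map $g$ of $\bC^3$ \emph{$\delta$-small} if both $g$ and $g^{-1}$ are holomorphic on $B(1+14\delta)$ and move each point of this ball by at most $\delta$.

The next statement is the estimate of Ghys and Loray--Rebelo.
Tying the radius to $\delta$ lets us iterate it without keeping track of domains.

\begin{proposition}[Halving]\label{prop:halving}
If $g$ and $h$ are $\delta$-small, then $[g,h]$ is $\delta/2$-small.
\end{proposition}

\begin{proof}
Put $\varphi=g-\id$ and $\psi=h-\id$.
By Cauchy's estimate, their derivatives have norm at most $\delta/(4\delta)$ on $B(1+10\delta)$, so both maps are $\frac14$-Lipschitz on that ball.
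Let $p\in B(1+7\delta)$ and $q=g^{-1}h^{-1}(p)$.
The points $q$, $g(q)$, $h(q)$ lie in $B(1+10\delta)$.
Hence $[g,h]$ is holomorphic at $p$, and
\[
	[g,h](p)-p=gh(q)-hg(q)=\bigl(\varphi(h(q))-\varphi(q)\bigr)-\bigl(\psi(g(q))-\psi(q)\bigr)
\]
has norm at most $\delta/4+\delta/4$.
The same applies to $[g,h]^{-1}=[h,g]$.
\end{proof}

\begin{proposition}[Binary branching]\label{prop:branching}
Let $a$ and $b$ be $\frac1{16}$-small.
Let $W_n$ be the set of reduced words of length $4^n$ in the letters $a^{\pm1},b^{\pm1}$ that define $2^{-n-4}$-small maps.
There are uncountably many infinite reduced words whose initial segment of length $4^n$ belongs to $W_n$ for every $n\ge0$.
\end{proposition}

\begin{proof}
Call a pair $(g,h)$ of words in $W_n$ \emph{separated} if $g,h,g^{-1},h^{-1}$ have four different first letters.
The pair $(a,b)$ in $W_0$ is separated.

Given a separated pair, no letter cancels when one of these four words is followed by any of them other than its inverse.
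So the words
\[
	[g,h],\qquad [g,h]^{-1}=[h,g],\qquad [g^{-1},h^{-1}],\qquad [g^{-1},h^{-1}]^{-1}=[h^{-1},g^{-1}]
\]
are reduced as written, and they begin with $g$, $h$, $g^{-1}$, $h^{-1}$ respectively.
Applying this also to $(g,h^{-1})$, and using Proposition~\ref{prop:halving}, we get two separated pairs in $W_{n+1}$:
\[
	\bigl([g,h],\,[g^{-1},h^{-1}]\bigr)\qquad\text{and}\qquad\bigl([g,h^{-1}],\,[g^{-1},h]\bigr).
\]
Their first entries both extend $g$, and they differ in the letter that follows $g$.
Start from $(a,b)$ and choose one of the two pairs at each step.
The first entries build an infinite word of the required kind, and different sequences of choices give different words.
\end{proof}

\subsection{\texorpdfstring{$(2,2,2)$}{(2,2,2)}-surfaces and their boundary classes}\label{ssec:surf}

\subsubsection{Setup}\label{sssec:setup}
We recall some standard facts, for which see \cite[\S3.4]{CO} and \cite[\S2.1]{CD}.
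A vector $u\in\bC^{27}$ lists the coefficients of a polynomial $P_u(x,y,z)$ of degree at most $2$ in each variable.
If $u\neq0$, it defines a surface $X_u\subset(\bP^1)^3$ of degree $(2,2,2)$.
Following \cite{FT24}, we call $X_u$ \emph{strict} if it is smooth and has Picard number $3$.
This holds outside a countable union of proper algebraic subsets of $\bC^{27}$.
Each of these subsets meets $\bR^{27}$ in a nowhere dense set, so by Baire's theorem the strict parameters are dense in both $\bC^{27}$ and $\bR^{27}$.

Let $X$ be strict.
The fiber classes $H_x,H_y,H_z$ of the three maps to $\bP^1$ form a basis of $\NS_\bR(X)$, with $H_i^2=0$ and $H_i\cdot H_j=2$ for $i\ne j$.
Fix a K\"ahler form $\omega$ in the ample class $H=H_x+H_y+H_z$, and call
\[
	M(v):=v\cdot H
\]
the \emph{mass} of a class $v$.

\subsubsection{The reflection group}\label{sssec:group}
The three projections $X\to(\bP^1)^2$ are finite double covers, since a contracted line would have intersection numbers $1,0,0$ with the basis and hence self-intersection $-\frac14$.
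Their involutions $\sigma_x,\sigma_y,\sigma_z$ define an action on $X$ of the group $\Gamma=(\bZ/2)*(\bZ/2)*(\bZ/2)$.
We let $\Gamma$ act on classes by pushforward.
For $\{i,j,k\}=\{x,y,z\}$ one has
\[
	\sigma_iH_i=-H_i+2H_j+2H_k,\qquad \sigma_iH_j=H_j,\qquad \sigma_iH_k=H_k,
\]
and these formulas do not depend on $X$.

Thus $\Gamma$ acts on the hyperbolic plane of $\NS_\bR(X)$ as the reflection group of the ideal triangle with vertices $H_x,H_y,H_z$.
This triangle consists of nef classes and its translates tile the plane.
So the nonzero classes in $\partial\Amp(X)$ are exactly those with $v^2=0$ and $M(v)>0$, and their rays form the circle at infinity.
We identify a set of rays with the set of nonzero classes on those rays.
Since $\Gamma$ is a lattice, all its orbits on the circle are dense, and it contains two hyperbolic elements with no common fixed point \cite[Ch.~5]{Bea}.

The following is the classical Schottky construction, with a record of the masses.

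\begin{proposition}[Ping-pong]\label{prop:pingpong}
There are two squares $a,b\in\Gamma$, independent of $X$, and a nonempty closed set of rays $K_w\subset\partial\Amp(X)$ for each nonempty reduced word $w$ in $a^{\pm1},b^{\pm1}$, such that:
\begin{enumerate}
	\item[(i)] $K_{w'}\subset K_w$ if $w'$ extends $w$;
	\item[(ii)] distinct words of the same length have disjoint sets $K_w$;
	\item[(iii)] $M(w^{-1}f)\le 2^{-k}M(f)$ if $f\in K_w$ and $w$ has length $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take hyperbolic elements $\alpha,\beta\in\Gamma$ with four distinct fixed points, and put these points in the interiors of four disjoint closed arcs.
Each $\gamma\in\{\alpha^{\pm1},\beta^{\pm1}\}$ has eigenvectors $v_\pm\in\partial\Amp(X)$ with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$, and
\[
	\lambda^{-m}\gamma^m v\longrightarrow\frac{v\cdot v_-}{v_+\cdot v_-}\,v_+\qquad\text{as }m\to\infty,
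\]
uniformly for bounded $v$.
On the classes of mass $1$ in the three arcs not containing $v_-$, the product $v\cdot v_-$ has a positive lower bound.
Set $a=\alpha^{2m}$ and $b=\beta^{2m}$, and let $I_s$ be the arc containing the attracting point of the letter $s\in\{a^{\pm1},b^{\pm1}\}$.
For $m$ large we obtain
\begin{equation}\label{eq:pingpong}
	sv\in I_s\quad\text{and}\quad M(sv)\ge2M(v)\qquad\text{whenever }v\in I_t\text{ and }t\ne s^{-1}.
\end{equation}

Define $K_w$ to be the union of the arcs $wI_t$ over the three letters $t$ for which $wt$ is reduced.
By \eqref{eq:pingpong} we have $K_{wt}\subset wI_t$, also when $w$ is empty.
This gives (i), and it gives (ii) at the first letter where the two words differ.
For (iii), write $f=wv$ with $v\in I_t$ and apply the letters of $w$ to $v$ one at a time.
By \eqref{eq:pingpong}, each of them at least doubles the mass.
\end{proof}

\begin{proposition}[Vanishing criterion]\label{prop:vanishing}
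Let $g_n$ be automorphisms of $X$ that converge to the identity locally uniformly on an open set $V\subset X$.
Let $f\in\partial\Amp(X)$ be a nonzero class with $M(g_nf)\to0$.
Then the ray of $f$ is irrational.
If moreover $g_n^{-1}\to\id$ locally uniformly on $V$, then every closed positive current in the class $f$ vanishes on $V$.
\end{proposition}

\begin{proof}
If a positive multiple of $f$ were integral, the masses of its images would be positive integers, and could not tend to $0$.

Let $T$ be a closed positive current in the class $f$, and let $L\subset V$ be compact.
By Cauchy's estimates, the K\"ahler forms $\omega_n:=(g_n^{-1})^*\omega$ and $\omega_n':=g_n^*\omega$ converge to $\omega$ uniformly on $L$.
In particular $\omega\le2\omega_n'$ on $L$ for large $n$.
Since $T\wedge\omega_n'$ is a positive measure on all of $X$,
\[
	\int_LT\wedge\omega\ \le\ 2\int_XT\wedge g_n^*\omega\ =\ 2\,f\cdot g_n^*H\ =\ 2M(g_nf)\ \longrightarrow\ 0.
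\]
So the trace measure of $T$ vanishes on $V$, and hence so does $T$.
\end{proof}

\subsection{An example with nearly commuting involutions}\label{ssec:example}

\subsubsection{Setup}
Let $u_0\in\bR^{27}$ be the parameter of the polynomial
\[
	P_{u_0}=(4+x^2)(4+y^2)(4+z^2)-65.
\]
Its restriction to the $x$-axis is $16x^2-1$, with simple roots $\pm\frac14$.
Therefore $X_u$ meets $B(1)$ for all $u$ near $u_0$.

\subsubsection{The action on the ambient space}\label{sssec:ambient}
For $u$ near $u_0$, write $P_u=A_2x^2+A_1x+A_0$ with $A_i\in\bC[y,z]$.
The formula
\[
	\sigma_x(x,y,z)=\Bigl(-x-\frac{A_1(y,z)}{A_2(y,z)},\,y,\,z\Bigr)
\]
and its two analogues define an action of $\Gamma$ on $\bC^3$ by birational maps.
If $X_u$ is strict, each $\gamma\in\Gamma$ agrees with the corresponding automorphism on a Zariski dense open subset of $X_u$.
By continuity, they agree at every point of $X_u\cap\bC^3$ where the birational map is holomorphic.

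At $u_0$ we have $A_1=0$, while $A_2=(4+y^2)(4+z^2)$ has no zero in $B(2)$.
Hence, as $u\to u_0$, the three involutions converge to the three coordinate sign changes, uniformly on compact subsets of $B(2)$.
The sign changes preserve $B(2)$ and generate a group in which every square is trivial.
So every square in $\Gamma$ converges to the identity, uniformly on compact subsets of $B(2)$.
Since $1+\frac{14}{16}<2$, we can fix an open neighborhood $\cU_0\subset\bC^{27}$ of $u_0$ such that, for all $u\in\cU_0$, the surface $X_u$ meets $B(1)$ and the two elements $a,b$ of Proposition~\ref{prop:pingpong} are $\frac1{16}$-small.

\begin{theorem}[Gaps in the support]\label{thm:gaps}
Let $X=X_u$ be strict with $u\in\cU_0$, and put $V=X\cap B(1)$.
There is an uncountable dense $F_\sigma$ set $F$ of irrational rays in $\partial\Amp(X)$ such that every closed positive current with class in $F$ vanishes on the nonempty open set $\gamma(V)$, for some $\gamma\in\Gamma$.
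\end{theorem}

\noindent Strict parameters are dense, so this proves Theorem~\ref{intro:gaps}.

\begin{proof}
With $W_n$ as in Proposition~\ref{prop:branching} and $K_w$ as in Proposition~\ref{prop:pingpong}, set
\[
	F_0:=\bigcap_{n\ge0}\ \bigcup_{w\in W_n}K_w.
\]
This set of rays is closed, because each $W_n$ is finite.
By (i) and compactness, each infinite word from Proposition~\ref{prop:branching} gives a nested sequence of sets $K_w$ with nonempty intersection contained in $F_0$.
By (ii), different words give disjoint intersections.
So $F_0$ is uncountable.

Let $f\in F_0$, and choose $w_n\in W_n$ with $f\in K_{w_n}$.
The maps $w_n^{\pm1}$ move the points of $V$ by at most $2^{-n-4}$, and (iii) gives $M(w_n^{-1}f)\le2^{-4^n}M(f)$.
Apply Proposition~\ref{prop:vanishing} with $g_n=w_n^{-1}$.
It shows that the ray of $f$ is irrational, and that every closed positive current in the class $f$ vanishes on $V$.

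Finally put $F:=\Gamma\cdot F_0$.
This is a countable union of closed sets of irrational rays.
It is uncountable, and it is dense by \S\ref{sssec:group}.
If a closed positive current $T$ has class in $\gamma F_0$, then $\gamma^*T$ has class in $F_0$, so $T$ vanishes on $\gamma(V)$.
\end{proof}

\subsection{The real locus of the example}\label{ssec:real}

\begin{theorem}[Gaps containing the real locus]\label{thm:real}
Let $X=X_u$ be strict, with $u\in\bR^{27}$ close enough to $u_0$.
Then $X(\bR)$ is a $2$-sphere, and every closed positive current with class in the set $F$ of Theorem~\ref{thm:gaps} vanishes on a neighborhood of $X(\bR)$.
\end{theorem}

\noindent Real strict parameters are dense in $\bR^{27}$ by \S\ref{sssec:setup}, so this proves Theorem~\ref{intro:real}.

\begin{proof}
For real $u$, the real locus of $X_u$ is the zero set of the smooth function
\[
	\frac{P_u}{(4+x^2)(4+y^2)(4+z^2)}
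\]
on the compact manifold $\bP^1(\bR)^3$.
For $u=u_0$ this function equals $1$ at infinity, and its zeros are the real solutions of
\[
	16(x^2+y^2+z^2)+4(x^2y^2+y^2z^2+z^2x^2)+x^2y^2z^2=1.
\]
The left side has positive radial derivative away from the origin.
So the zero set is a transversally cut out sphere, lying within distance $\frac14$ of the origin.
For real $u$ near $u_0$, the real locus is therefore still a sphere contained in $B(1)$, which gives $X(\bR)\subset V$.

The three involutions are defined over $\bR$, so $\Gamma$ preserves $X(\bR)$.
Hence $X(\bR)\subset\gamma(V)$ for every $\gamma\in\Gamma$, and Theorem~\ref{thm:gaps} applies.
\end{proof}

\end{document}
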